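\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sz}{\overline{\Sigma}_0}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Isotropic coverings of singularities\\ of Fitzpatrick functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $G$ be a monotone set in a pseudo-Euclidean space of dimension
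  $d$ and index $m$. Kramkov and S\^{i}rbu covered the zero-order
  singularities of the projection on $G$ by countably many $c-c$
  surfaces with almost isotropic normal vectors. We show that, outside
  a set of zero $\mathcal{H}^{d-1}$ measure, one can use $C^2$
  surfaces with exactly isotropic normal vectors. With isotropic $c-c$
  surfaces, the exceptional set can be removed for all $G$ if and only
  if $m\leq 1$, $m=d$, or $d\leq 3$, and for all maximal $G$ if and
  only if $\min(m,d-m)\leq 1$. In every other case, its Hausdorff
  dimension can be forced to equal $d-1$. We also identify, in all
  codimensions, the normal spaces of the covering surfaces at the
  singular points of convex functions and of projections.
\end{abstract}

\begin{description}
\item[Keywords:] convexity, Fitzpatrick function, projection,
  pseudo-Euclidean space, isotropic hypersurface, singularity.
\item[AMS Subject Classification (2020):] 26B25, 28A78, 47H05, 53B30.
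\end{description}

\section{Introduction}

Convex functions on $\R^d$ have small and well-structured singular
sets. Zaj\'{i}\v{c}ek~\cite{Zaj} proves that the points where the
subdifferential has dimension at least $k$ lie on countably many $c-c$
surfaces of codimension $k$, that is, on graphs of differences of
convex functions of $d-k$ variables. Alberti~\cite{Alb} obtains $C^2$
surfaces at the cost of a set that is negligible for the Hausdorff
measure $\mathcal{H}^{d-k}$. Kramkov and S\^{i}rbu~\cite{KS} take up
the orientation of the covering hypersurfaces. They show that the
normal directions can be found among the differences of subgradients,
and apply this to projections in pseudo-Euclidean spaces.

Fix a nondegenerate symmetric bilinear form $S(x,y)=\ip{x}{Sy}$ on
$\R^d$ with $m$ positive and $d-m$ negative squares, and put
$Q(x):=S(x,x)$. A vector $w$ is \emph{isotropic} if $Q(w)=0$. We write
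$\mathcal{M}(S)$ for the class of non-empty closed sets $G$ that are
\emph{monotone}: $Q(y-y')\geq 0$ for $y,y'\in G$. For such a set, let
\[
  \phi_G(x):=\inf_{y\in G}Q(x-y),\qquad
  P_G(x):=\argmin_{y\in G}Q(x-y).
\]
The convex function $\psi_G:=\frac12(Q-\phi_G)$ is the Fitzpatrick
function of $G$, see~\cite{Fitz}. The set $\Sigma(P_G)$, where the
projection $P_G$ has more than one value, is the union of
\begin{align*}
  \Sigma_1(P_G)&:=\{x \mid Q(y_0-y_1)>0 \text{ for some }
                 y_0,y_1\in P_G(x)\},\\
  \Sz(P_G)&:=\{x \mid Q(y_0-y_1)=0 \text{ for some distinct }
            y_0,y_1\in P_G(x)\}.
\end{align*}
We also set
$\Sigma_0(P_G):=\Sigma(P_G)\setminus\Sigma_1(P_G)\subset\Sz(P_G)$.
These sets govern the existence and uniqueness of backward martingale
transport maps in~\cite{KSmaps}.

Assuming that $\interior\dom\psi_G\neq\emptyset$, Theorem~4.6
in~\cite{KS} covers $\Sigma_1(P_G)$ by countably many $c-c$
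hypersurfaces whose $S$-normal vectors satisfy $Q(w)>0$. For
$\Sz(P_G)$, the matching condition would be $Q(w)=0$. It is obtained in
\cite[Theorem~4.8]{KS} for $m=1$. For $m\geq 2$,
\cite[Theorem~4.7]{KS} gives, for every $\delta>0$, a covering whose
normalized $S$-normal vectors satisfy
\[
  0\leq Q(w)\leq \delta .
\]
In this paper, we determine to what extent one can take $\delta=0$.

By Theorem~\ref{th:ae}, this is always possible up to a null set:
$\Hm$-almost all of $\Sz(P_G)$ lies on countably many $C^2$
hypersurfaces whose $S$-normal vectors are isotropic everywhere.
Theorem~\ref{th:all} lists all pairs $(d,m)$ for which isotropic $c-c$
hypersurfaces cover the whole of $\Sz(P_G)$, both for general and for
maximal monotone sets. For the remaining pairs,
Theorem~\ref{th:example} constructs $G$ such that every countable
family of isotropic $c-c$ hypersurfaces misses a subset of
$\Sigma_0(P_G)$ of Hausdorff dimension $d-1$. Thus $\delta=0$ is
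impossible in general, and the bound on the exceptional set in
Theorem~\ref{th:ae} cannot be improved in terms of dimension.

At the singular points themselves, exact isotropy holds without
exceptions. Theorems~\ref{th:convex} and~\ref{th:proj} extend the
coverings from~\cite{KS} to all codimensions and show that every
singular point is a regular point of a covering surface whose normal
space there is exactly the span of the differences of subgradients, or
of projections. None of our covering results needs the condition
$\interior\dom\psi_G\neq\emptyset$.

\section{Normal spaces of covering surfaces}
\label{sec:normal}

A \emph{$c-c$ surface of codimension $k$} is a set that, in some linear
coordinates $(s,u)\in\R^k\times\R^{d-k}$, has the form
\[
  H=\{(s,u)\mid u\in U,\; s^i=g_i(u)-g_i'(u),\; i=1,\dots,k\},
\]
where $U$ is open and $g_i$, $g_i'$ are Lipschitz convex functions on
$\R^{d-k}$. A point $(s,u)\in H$ is \emph{regular} if all these
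functions are differentiable at $u$. At such a point, $H$ has a tangent
space. Its orthogonal complements for $\ip{\cdot}{\cdot}$ and for $S$
are the \emph{normal} and the \emph{$S$-normal} spaces of $H$.

For $k=1$, we speak of hypersurfaces. We call a hypersurface
\emph{positive}, \emph{isotropic}, or \emph{non-positive} if its
non-zero $S$-normal vectors at all regular points satisfy $Q(w)>0$,
$Q(w)=0$, or $Q(w)\leq 0$, respectively. A $C^2$ hypersurface is a
countable union of $c-c$ hypersurfaces with only regular points, so the
same terms apply to it. The surfaces in~\cite{KS} and in this section
have $U=\R^{d-k}$. The isotropic hypersurfaces in
Sections~\ref{sec:ae} and~\ref{sec:all} are local, and the negative
result of Section~\ref{sec:example} holds for this wider class.

For a non-empty set $B$, we denote by $L(B)$ the linear span of $B-B$
and put $\dim B:=\dim L(B)$.

\begin{Theorem}
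  \label{th:convex}
  Let $f:\R^d\to\R\cup\{+\infty\}$ be a closed convex function, $A$ be
  a closed set in $\R^d$, and $k\in\{1,\dots,d\}$. Put
  $\Psi(x):=\partial f(x)\cap A$. There is a countable family $(H_n)$
  of $c-c$ surfaces of codimension $k$ such that
  \begin{enumerate}
  \item[\rm(a)] at each regular point of $H_n$, the normal space has
    the form $L(B)$, where $B$ consists of $k+1$ points of $A$;
  \item[\rm(b)] every $x$ with $\dim\Psi(x)\geq k$ belongs to some
    $H_n$;
  \item[\rm(c)] every $x$ with $\dim\Psi(x)=k$ is a regular point of
    some $H_n$ whose normal space at $x$ equals $L(\Psi(x))$.
  \end{enumerate}
\end{Theorem}

\begin{Theorem}
  \label{th:proj}
  Let $G\in\mathcal{M}(S)$. The assertions of Theorem~\ref{th:convex}
  hold for $A=G$ and $\Psi=P_G$, with $S$-normal spaces in place of
  normal spaces. In particular, every $x\in\Sigma_0(P_G)$ is a regular
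  point of a covering surface of codimension $\dim P_G(x)$ whose
  $S$-normal vectors at $x$ are all isotropic.
\end{Theorem}

Item~(b) alone is Zaj\'{i}\v{c}ek's theorem, and for $k=1$, items (a)
and~(b) are the coverings of \cite[Theorems~3.1 and~4.5]{KS}. Item~(c)
is related to the orthogonality between the subdifferential and the
tangent cone of the singular set in~\cite{AAC}, and to the almost
everywhere description of normal spaces in~\cite{Aus}.

Both theorems follow from Lemma~\ref{lem:param}, which uses the partial
conjugation of~\cite{Zaj} and the localization of~\cite{KS}. Let
$\varphi:\R^d\to\R\cup\{+\infty\}$ be lower semi-continuous. For a
non-empty compact set $C\subset\dom\varphi$, define
\[
  f_C(x):=\max_{y\in C}\bigl(\ip{x}{y}-\varphi(y)\bigr),\qquad
  \Arg_C(x):=\argmax_{y\in C}\bigl(\ip{x}{y}-\varphi(y)\bigr).
\]
The function $f_C$ is convex and Lipschitz, and
$\partial f_C(x)=\conv\Arg_C(x)$ by
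\cite[Chapter~D, Theorem~4.4.2]{HUL}.

\begin{Lemma}
  \label{lem:param}
  Let $\bar y_0,\dots,\bar y_k$ be affinely independent. One can order
  the coordinates and choose affinely independent
  $r_0,\dots,r_k\in\R^k$ so that the following holds for all small
  $\epsilon>0$. Let $C_i\subset\dom\varphi$ be non-empty compact
  subsets of the closed $\epsilon$-balls around $\bar y_i$, and let
  $C:=\bigcup_i C_i$. Then
  \[
    g_i(u):=\inf_{s\in\R^k}\bigl(f_C(s,u)-\ip{r_i}{s}\bigr),\quad
    u\in\R^{d-k},
  \]
  are Lipschitz convex functions, and
  \begin{equation}
    \label{eq:H}
    \begin{split}
      H&:=\{x\mid \Arg_C(x)\cap C_i\neq\emptyset,\; i=0,\dots,k\}\\
       &\phantom{:}=\{(s,u)\mid \ip{r_i-r_0}{s}=g_0(u)-g_i(u),\;
         i=1,\dots,k\}.
    \end{split}
  \end{equation}
  A point $x=(s,u)\in H$ is regular if and only if $\dim\Arg_C(x)=k$.
  In this case, $(r_i,\nabla g_i(u))\in\conv\Arg_C(x)$ and the normal
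  space of $H$ at $x$ is $L(\Arg_C(x))$.
\end{Lemma}

\begin{proof}
  We write $y=(t,v)\in\R^k\times\R^{d-k}$, ordering the coordinates so
  that $\bar t_0,\dots,\bar t_k$ are affinely independent. We take the
  $r_i$ in the interior of the convex hull of these points. For small
  $\epsilon$, they remain in the interior when each $\bar t_l$ is moved
  by at most $\epsilon$.

  Observe that $H=\{f_{C_0}=\dots=f_{C_k}\}$ and that
  $f_{C_i}(x)-\ip{x}{\bar y_i}$ is $\epsilon$-Lipschitz. For fixed $u$,
  the map $s\mapsto((f_{C_i}-f_{C_0})(s,u))_{i=1}^k$ is therefore the
  sum of a fixed linear isomorphism and a $2\epsilon\sqrt{k}$-Lipschitz
  map. For small $\epsilon$, the contraction principle yields exactly
  one $s$ with $(s,u)\in H$.

  Let $x=(s,u)\in H$ and $D:=\partial f_C(x)$. As $D$ meets every
  $C_l$, its projection on $\R^k$ contains $r_i$ in the interior. In
  particular, the infimum defining $g_i(u)$ is attained at $s$, and
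  \[
    g_i(u)=f_C(x)-\ip{r_i}{s},\qquad
    \partial g_i(u)=\{v\mid (r_i,v)\in D\}.
  \]
  Being a finite partial infimum of a Lipschitz convex function, $g_i$
  is Lipschitz and convex. The first identity shows that $x$ solves the
  equations in~\eqref{eq:H}. Since they determine $s$ from $u$, the two
  sets in~\eqref{eq:H} coincide.

  The section of $D$ over $r_i$ meets the relative interior of $D$.
  Hence $\dim\partial g_i(u)=\dim D-k$, and $x$ is regular exactly when
  $\dim D=k$. The normal space is then spanned by the $k$ linearly
  independent vectors $(r_i,\nabla g_i(u))-(r_0,\nabla g_0(u))$, which
  belong to $D-D$. Thus it equals $L(D)=L(\Arg_C(x))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:convex} and~\ref{th:proj}]
  The products of the open $\epsilon$-balls from Lemma~\ref{lem:param}
  cover the set of affinely independent $(k+1)$-tuples. We extract a
  countable subcover and intersect the corresponding closed balls with
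  the sets $\{\varphi\leq n\}$, $n\geq1$. This gives a countable family
  of tuples $(C_0,\dots,C_k)$ as in the lemma, whose products
  $C_0\times\dots\times C_k$ contain all affinely independent tuples of
  points of $\dom\varphi$. The associated surfaces~\eqref{eq:H}
  satisfy~(a) with $B\subset\dom\varphi$.

  Let $\Arg(x)$ be the set of global maximizers of
  $\ip{x}{\cdot}-\varphi$, and let $y_0,\dots,y_k\in\Arg(x)$ be
  affinely independent. For a member of the family with $y_i\in C_i$,
  we have $\Arg_C(x)=\Arg(x)\cap C$, so that $x\in H$. If
  $\dim\Arg(x)=k$, then also $L(\Arg_C(x))=L(\Arg(x))$. This proves (b)
  and~(c) for $\Psi=\Arg$.

  For Theorem~\ref{th:convex}, let $\varphi$ equal the conjugate $f^*$
  on $A$ and $+\infty$ elsewhere. By Fenchel's inequality,
  $\partial f(x)\cap A=\Arg(x)$ whenever the left side is non-empty.
  For Theorem~\ref{th:proj}, let $\varphi$ equal $\frac12Q$ on $G$ and
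  $+\infty$ elsewhere. Then $P_G(x)=\Arg(Sx)$, and the $S$-normal space
  of $S^{-1}H$ at $x$ is the normal space of $H$ at $Sx$. Finally, if
  $x\in\Sigma_0(P_G)$, then $Q$ vanishes on $L(P_G(x))$ by
  polarization.
\end{proof}

\section{Isotropic covering up to a null set}
\label{sec:ae}

The surfaces of Theorem~\ref{th:proj} are isotropic at the points of
$\Sigma_0(P_G)$, but not necessarily elsewhere. We now replace them by
hypersurfaces that are isotropic at every point.

\begin{Theorem}
  \label{th:ae}
  For every $S$ and every $G\in\mathcal{M}(S)$, there is a countable
  family $(N_n)$ of isotropic $C^2$ hypersurfaces such that
  \[
    \Hm\Bigl(\Sz(P_G)\setminus\bigcup_n N_n\Bigr)=0 .
  \]
\end{Theorem}

We use the Lusin property of convex functions from~\cite{Alb}, see
also~\cite{AH}: for a convex $g:\R^n\to\R$ and $\epsilon>0$, there is
$\tilde g\in C^2(\R^n)$ such that $g=\tilde g$ and
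$\nabla g=\nabla\tilde g$ outside a set of measure less than
$\epsilon$. We also need two lemmas. The first is the only place in the
proof where monotonicity enters.

\begin{Lemma}
  \label{lem:triangle}
  Let $G\in\mathcal{M}(S)$, $y_0,y_1\in P_G(x)$, and $Q(y_0-y_1)=0$.
  Then $y_0,y_1\in P_G(x')$ for every $x'\in\conv\{x,y_0,y_1\}$.
\end{Lemma}

\begin{proof}
  The inequalities $Q(x'-y_i)\leq Q(x'-y)$, $y\in G$, are affine in
  $x'$. They hold at $x'=x$ by assumption. They hold at $x'=y_0$ and
  $x'=y_1$ because the left side vanishes and $G$ is monotone.
\end{proof}

The second lemma is a form of the method of characteristics.

\begin{Lemma}
  \label{lem:char}
  Let $\tilde H$ be a $C^2$ hypersurface with a $C^1$ field $v$ of
  $S$-normal vectors whose first coordinate $v^1$ equals $1$. For every
  $\rho\in\R$, the set
  \[
    \{z+tv(z)\mid t\in\R,\; z\in\tilde H,\; z^1=\rho,\; Q(v(z))=0\}
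  \]
  is covered, up to an $\Hm$-null set, by countably many isotropic
  $C^2$ hypersurfaces.
\end{Lemma}

\begin{proof}
  Define $e$ by $S(e,x)=x^1$, so that $S(e,v)=1$, and let
  \[
    M:=\{z\in\tilde H\mid z^1=\rho,\; Q(e)Q(v(z))<1\}.
  \]
  On $M$, the Gram determinant of $e$ and $v$ is not zero. Hence $M$ is
  a $C^2$ submanifold of codimension $2$ with $S$-normal space spanned
  by $e$ and $v$. The $C^1$ field
  \[
    w:=v-\frac{Q(v)}{1+\sqrt{1-Q(e)Q(v)}}\;e
  \]
  is non-zero, isotropic, and $S$-normal to $M$. It equals $v$ where
  $Q(v)=0$. Thus our set lies in the image of
  $\Theta(z,t):=z+tw(z)$, $(z,t)\in M\times\R$.

  By the area formula, the critical values of $\Theta$ form an
  $\Hm$-null set. Differentiating $Q(w)=0$, we see that the range of
  $D\Theta(z,t)$ is $S$-orthogonal to $w(z)$. Near a non-critical
  point, $\Theta$ therefore parametrizes a $C^1$ hypersurface with the
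  isotropic $C^1$ field of $S$-normal vectors $w$. Such a hypersurface
  is of class $C^2$.
\end{proof}

It remains to show that almost every singular point lies on one of
these lines. We slide the singular set along the triangles of
Lemma~\ref{lem:triangle}, in the spirit of the proof that the ends of
transport rays are negligible in Monge's problem~\cite{CFM}.

\begin{proof}[Proof of Theorem~\ref{th:ae}]
  Take a pair $(C_0,C_1)$ from the countable family in the proof of
  Theorem~\ref{th:proj} with $k=1$. Let $Z$ be the closed set of those
  $x$ that have projections $y_i\in P_G(x)\cap C_i$ with
  $Q(y_0-y_1)=0$. Countably many such sets cover $\Sz(P_G)$. We write
  $Sx=(s,u)\in\R\times\R^{d-1}$ and $\pi x:=u$. By
  Lemma~\ref{lem:param},
  \[
    Z\subset H:=\{x\mid (r_1-r_0)s=g_0(u)-g_1(u)\},
  \]
  and $\pi$ is a bi-Lipschitz map of $H$ onto $\R^{d-1}$. In
  particular, $\Hm$ is $\sigma$-finite on $H$. By exhaustion, it
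  suffices to show that every compact $K\subset Z$ with $\Hm(K)>0$
  meets some isotropic $C^2$ hypersurface in a set of positive measure.

  After shrinking $K$, we have $g_i=\tilde g_i$ and
  $\nabla g_i=\nabla\tilde g_i$ on $E:=\pi K$ for some
  $\tilde g_i\in C^2(\R^{d-1})$. Replacing $g_i$ with $\tilde g_i$ in
  the definition of $H$, we obtain a $C^2$ hypersurface
  $\tilde H\supset K$ with the $S$-normal field
  \[
    v(x):=\frac{a_1(\pi x)-a_0(\pi x)}{r_1-r_0},\qquad
    a_i(u):=(r_i,\nabla\tilde g_i(u)).
  \]
  Let $x\in K$ and $y_0,y_1$ be as in the definition of $Z$. The point
  $x$ is regular for $H$, so by Lemma~\ref{lem:param}, $a_i(\pi x)$ is
  the point of the segment $[y_0,y_1]$ with first coordinate $r_i$. In
  particular, $Q(v(x))=0$. By Lemma~\ref{lem:triangle}, every
  $x'\in\conv\{x,a_0(\pi x),a_1(\pi x)\}$ has the projections $y_0,y_1$
  and hence belongs to $H$. For such $x'$, it follows that
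  \begin{equation}
    \label{eq:slide}
    \pi x'\in E\quad\Longrightarrow\quad
    x'\in K \text{ and } v(x')=v(x).
  \end{equation}

  For $0\leq t\leq\delta<1$, define
  \[
    T_t(u):=(1-\delta)u+(\delta-t)\,\pi a_0(u)+t\,\pi a_1(u).
  \]
  As $\delta\to0$, these maps converge to the identity in $C^1$ on a
  ball containing $E$, uniformly in $t$. Choose an open set
  $O\supset E$ with Lebesgue measure $\abs{O\setminus E}<\abs{E}/8$.
  For small $\delta$, each $T_t$ is injective on the ball, has Jacobian
  at least $1/2$, and maps $E$ into $O$. Then
  $\abs{\{u\in E\mid T_t(u)\notin E\}}<\abs{E}/4$. Hence, for every
  $t\in[0,\delta]$, the set of $u\in E$ with $T_0(u)\in E$ and
  $T_t(u)\in E$ has positive measure, and so does its image under
  $T_0$. By~\eqref{eq:slide}, the points $x_0,x_t\in K$ lying over
  $T_0(u)$ and $T_t(u)$ satisfy
  \[
    x_t=x_0+t(r_1-r_0)v(x_0),\qquad v(x_t)=v(x_0).
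  \]
  By Fubini's theorem, the compact set
  \[
    W:=\{(x,t)\in K\times\R\mid x+tv(x)\in K,\; v(x+tv(x))=v(x)\}
  \]
  has positive measure for the product of $\Hm$ and Lebesgue measure.
  The substitution $\rho=x^1+t$ preserves this product measure. Thus,
  for some $\rho$, the set $\{x\mid (x,\rho-x^1)\in W\}$ has positive
  $\Hm$ measure. It is contained in $K$ and in the set from
  Lemma~\ref{lem:char}, and the result follows.
\end{proof}

\section{Isotropic covering of the whole singular set}
\label{sec:all}

A monotone set is \emph{maximal} if no other monotone set contains it.
We say that $G$ \emph{admits an isotropic covering} if $\Sz(P_G)$ is
contained in a countable union of isotropic $c-c$ hypersurfaces.

\begin{Theorem}
  \label{th:all}
  Let $S$ have dimension $d$ and index $m$.
  \begin{enumerate}
  \item[\rm(a)] Every $G\in\mathcal{M}(S)$ admits an isotropic covering
    if and only if $m\leq1$, $m=d$, or $d\leq3$.
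  \item[\rm(b)] Every maximal $G\in\mathcal{M}(S)$ admits an isotropic
    covering if and only if $m\leq1$ or $m\geq d-1$.
  \end{enumerate}
\end{Theorem}

The necessity of the conditions follows from Theorem~\ref{th:example}
in the next section. For the sufficiency, we treat separately the
points with $\phi_G=0$ and with $\phi_G>0$. The argument for the former
is the one that gives the semi-convexity of horizons in Lorentzian
geometry~\cite{CDGH}.

\begin{Lemma}
  \label{lem:zero}
  For every $S$ and $G\in\mathcal{M}(S)$, the set
  $\Sigma(P_G)\cap\{\phi_G=0\}$ is covered by countably many isotropic
  $c-c$ hypersurfaces.
\end{Lemma}

\begin{proof}
  Every point of this set is the first component of a pair in
  \[
    \Gamma:=\{(x,y)\mid y\in P_G(x),\; y\neq x,\; Q(x-y)=0\}.
  \]
  By separability, it suffices to treat the pairs close to a given
  $(\bar x,\bar y)\in\Gamma$. Choose linear coordinates $x=(s,u)$ such
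  that $\partial_sQ(x-\bar y)>0$ at $\bar x$. The implicit function
  theorem gives a smooth function $\gamma(u,y)$ such that $Q(x-y)$ has
  the sign of $s-\gamma(u,y)$ near $(\bar x,\bar y)$. For a small
  closed ball $B$ around $\bar y$, put
  \[
    \gamma(u):=\max_{y\in G\cap B}\gamma(u,y).
  \]
  If $(x,y)\in\Gamma$ is close to $(\bar x,\bar y)$, then
  $Q(x-y')\geq0$ for all $y'\in G\cap B$, with equality at $y'=y$.
  Hence $s=\gamma(u)$.

  For a large constant $c$, the function $\gamma(u)+c\abs{u}^2$ is
  convex and Lipschitz on a small ball. This function and $c\abs{u}^2$
  extend from the ball to Lipschitz convex functions on $\R^{d-1}$, so
  the graph of $\gamma$ is a $c-c$ hypersurface. At a regular point
  $x$, it is tangent to the cone $\{Q(\cdot-y)=0\}$ for a maximizing
  $y$. Its $S$-normal vector $x-y$ is isotropic.
\end{proof}

\begin{Lemma}
  \label{lem:three}
  If $d=3$, $m=2$, and $G\in\mathcal{M}(S)$, then
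  $\Sz(P_G)\cap\{\phi_G>0\}$ is covered by countably many isotropic
  planes.
\end{Lemma}

\begin{proof}
  We can assume that $Q(x)=(x^1)^2+(x^2)^2-(x^3)^2$. For rational $r$
  and $\delta>0$, let $T$ be the set of triples $(x,y,v)$ such that
  $\phi_G(x)>0$, $Q(v)=0$, $v^3=1$, $y^3=r$, and $y\pm\delta v$ lie on
  a segment with ends in $P_G(x)$. Every point to be covered appears in
  one of these countably many sets $T$.

  The function $Q(x-\cdot)$ is affine along isotropic segments. Hence,
  for $(x,y,v)\in T$, we have $Q(x-y)=\phi_G(x)$ and $S(x-y,v)=0$. The
  last equation describes an isotropic plane, so it is enough to show
  that $(y,v)$ is locally constant on $T$.

  Fix $(\bar x,\bar y,\bar v)\in T$. For $(x,y,v)\in T$, put
  $D:=y-\bar y$. The same affinity shows that
  $Q(\bar x-y)\geq Q(\bar x-\bar y)$, $Q(x-\bar y)\geq Q(x-y)$, and, by
  monotonicity,
  \begin{equation}
    \label{eq:seg}
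    Q(D+tv-\bar t\bar v)\geq0,\qquad \abs{t},\abs{\bar t}\leq\delta.
  \end{equation}
  It follows that
  \[
    2S(\bar x-\bar y,D)\leq Q(D),\quad -2S(x-y,D)\leq Q(D),\quad
    2\delta\abs{S(\bar v,D)}\leq Q(D).
  \]
  Suppose that triples with $D\neq0$ converge to
  $(\bar x,\bar y,\bar v)$, and let $b$ be a limit point of
  $D/\abs{D}$. Then $b^3=0$ and $b$ is $S$-orthogonal to $\bar v$ and
  to $\bar x-\bar y$. As $Q(\bar x-\bar y)>0$, these two vectors span
  the $S$-orthogonal complement of $\bar v$. Thus $b$ is a non-zero
  multiple of $\bar v$, contrary to $b^3=0$. Hence $y=\bar y$ for all
  nearby triples. Now~\eqref{eq:seg} gives $S(v,\bar v)=0$, which means
  that $v=\bar v$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{th:all}]
  If $m=0$ or $m=d$, then $\Sz(P_G)$ is empty. For $m=1$,
  \cite[Theorem~4.8]{KS} covers $\Sz(P_G)$ by countably many isotropic
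  hyperplanes when $\interior\dom\psi_G\neq\emptyset$. The latter holds
  for the compact sets $G_n:=G\cap\{\abs{y}\leq n\}$, and
  $\Sz(P_G)\subset\bigcup_n\Sz(P_{G_n})$.

  Let $m=d-1$ and $x\in\Sz(P_G)$, with distinct projections $y_0,y_1$
  whose difference $v$ is isotropic. Then $S(x-y_0,v)=0$. As $Q$ is
  non-negative on the $S$-orthogonal complement of $v$, we obtain
  $\phi_G(x)\geq0$. If $G$ is maximal, then $\phi_G\leq0$ everywhere,
  and Lemma~\ref{lem:zero} applies. If $d=3$ and $G$ is arbitrary, we
  combine Lemmas~\ref{lem:zero} and~\ref{lem:three}.
\end{proof}

\section{Singular points outside isotropic surfaces}
\label{sec:example}

\begin{Theorem}
  \label{th:example}
  Let $d\geq4$ and $2\leq m\leq d-1$. There are $G\in\mathcal{M}(S)$
  with $\interior\dom\psi_G\neq\emptyset$ and a non-zero finite Borel
  measure $\nu$, supported on a compact subset of $\Sigma_0(P_G)$, such
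  that
  \begin{enumerate}
  \item[\rm(a)] $\nu$ vanishes on Borel sets of Hausdorff dimension
    less than $d-1$;
  \item[\rm(b)] $\nu$ vanishes on every positive and on every
    non-positive $c-c$ hypersurface, in particular, on every isotropic
    one.
  \end{enumerate}
  If $m\leq d-2$, then $G$ can be chosen maximal.
\end{Theorem}

Thus, after the removal of any countable family of isotropic and
positive $c-c$ hypersurfaces, $\Sigma_0(P_G)$ still has Hausdorff
dimension $d-1$. This completes the proof of Theorem~\ref{th:all}.

Informally, a non-positive $c-c$ hypersurface can join two parallel
isotropic half-hyperplanes, whose heights differ by $h$, across a gap
of width $\ell$ only if $h=O(\ell^2)$. We build a singular set with
much steeper steps at infinitely many scales. A comparable phenomenon
in Euclidean geometry is the planar central set of dimension two
in~\cite{BH}.

The statement is invariant under linear changes of coordinates. We
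write $x=(\alpha,p)$, where
$p=(\beta,\xi,z)\in\R\times\R^2\times\R^{d-4}$, and assume that
\[
  Q(x)=2\alpha\beta+q(\xi)+q'(z),\quad
  q(\xi)=\xi_1^2+\sigma\xi_2^2,\quad
  q'(z)=\abs{z_+}^2-\abs{z_-}^2 .
\]
Here $z=(z_+,z_-)$, $\sigma=1$ if $m=d-1$, and $\sigma=-1$ if
$m\leq d-2$. Put
\begin{align*}
  \omega(t)&:=(\sin t,\cos t), & \gamma(t)&:=1-\cos t,
  &&\text{if }\sigma=1,\\
  \omega(t)&:=(\sinh t,\cosh t), & \gamma(t)&:=\cosh t-1,
  &&\text{if }\sigma=-1.
\end{align*}
In both cases, $\gamma$ is even, $\gamma'(t)\geq t/2$ on $[0,1]$, and
\begin{equation}
  \label{eq:polar}
  q\bigl(r\omega(t)-r'\omega(t')\bigr)=\sigma(r-r')^2+2rr'\gamma(t-t').
\end{equation}
Let $B_0$ be the open disc of radius $1/100$ around the origin of
$\R^2$, and $B_1$ be the closed disc of the same radius around $(0,1)$.
For $\eta\in B_0$, the formula $\xi=\eta+r\omega(t)$ defines smooth
coordinates on $B_1$ with
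\begin{equation}
  \label{eq:bounds}
  \tfrac12\leq r\leq2,\qquad \abs{t}\leq\tfrac1{10},\qquad
  \tfrac12\leq\partial t/\partial\xi_1\leq2 .
\end{equation}

A \emph{configuration} is a finite family $(\eta_i,a_i,f_i)_{i\in I}$,
where $\eta_i=(b_i,c_i)\in B_0$, $\abs{a_i}<1$, and $f_i\geq0$ is a
continuous function on $\R^2$ with non-empty support $X_i\subset B_1$,
such that, for $i\neq j$,
\begin{equation}
  \label{eq:conf}
  \begin{gathered}
    2\abs{c_i-c_j}<\abs{b_i-b_j},\qquad
    6\abs{a_i-a_j}<\abs{b_i-b_j}^2,\\
    6\abs{a_i-a_j}<q(\xi-\eta_j)-q(\xi-\eta_i),\quad \xi\in X_i .
  \end{gathered}
\end{equation}
The last condition makes the sets $X_i$ disjoint. The \emph{measure} of
the configuration has the density $f(\xi):=\sum_if_i(\xi)$ on
\[
  R:=\{p\mid \abs{\beta}\leq\tfrac12,\;\xi\in B_1,\;z\in[0,1]^{d-4}\}.
\]
A number $\rho>0$ is a \emph{margin} if it is smaller than the
distances between the sets $X_i$ and if the family remains a
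configuration whenever each $\eta_i$ and $a_i$ is moved by at most
$\rho$. By compactness, all small $\rho$ are margins. Every margin is
less than $1/100$.

We now \emph{refine} a configuration with margin $\rho$. Let
$\epsilon:=\rho/8$, $0<\kappa\leq\epsilon$, $\tau>0$, and
\[
  \ell:=\kappa\tau,\qquad h:=\epsilon\tau\ell/20,\qquad e:=(6\ell,0).
\]
Take a continuous $2$-periodic function $\chi$ with mean value $1$ and
$0\leq\chi\leq4/\kappa$ that vanishes outside
$[-2\kappa,-\kappa]+2\mathbb{Z}$. Let $t_i(\xi)$ be the coordinate $t$
centered at $\eta_i$, and put
\[
  g_i(\xi):=\tfrac12\,\chi\bigl(t_i(\xi)/\tau\bigr)
  \min\bigl(f_i(\xi),f_i(\xi+e)\bigr).
\]
If $\xi\in\supp g_i$, then $\xi,\xi+e\in X_i$ and,
by~\eqref{eq:bounds}, there is an integer $k$ such that
\begin{equation}
  \label{eq:wall}
  -2\ell\leq t_i(\xi)-2k\tau\leq-\ell,\qquad
  \ell\leq t_i(\xi+e)-2k\tau\leq11\ell .
\end{equation}
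The refinement consists of the triples
\begin{gather*}
  \eta_{ik}:=\eta_i+\epsilon\,\omega((2k+1)\tau),\qquad
  a_{ik}:=a_i+(-1)^kh,\\
  f_{ik}:=\bigl(g_i+g_i(\cdot-e)\bigr)
  1_{\{2k\tau<t_i<2(k+1)\tau\}},
\end{gather*}
where $i\in I$, $k\in\mathbb{Z}$, and the triples with $f_{ik}=0$ are
discarded. We denote the $s$-energy of a measure by
$\mathcal{E}_s(\mu):=\iint\abs{p-p'}^{-s}d\mu\,d\mu$.

\begin{Lemma}
  \label{lem:refine}
  Fix a configuration with measure $\mu$ and margin $\rho$, and fix
  $\kappa$. For small $\tau$, the refinement is a configuration and
  $X_{ik}\subset X_i$. As $\tau\to0$, its measure $\mu^\tau$ converges
  weakly to $\mu$, and $\mathcal{E}_s(\mu^\tau)\to\mathcal{E}_s(\mu)$
  for every $0<s<d-1$.
\end{Lemma}

\begin{proof}
  By~\eqref{eq:wall}, $f_{ik}$ is continuous, $X_{ik}\subset X_i$, and
  \[
    \abs{t_i(\xi)-(2k+1)\tau}\leq\tau-\ell,\quad \xi\in X_{ik}.
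  \]
  As $\eta_{ik}$ and $a_{ik}$ are within $2\epsilon$ of $\eta_i$ and
  $a_i$, the definition of a margin gives~\eqref{eq:conf} for indexes
  $(i,k)$ and $(j,l)$ with $i\neq j$.

  Consider $(i,k)$ and $(i,l)$ with $k\neq l$. For small $\tau$, the
  arguments of $\omega$ lie in $[-\frac15,\frac15]$, where
  $\omega_1'\geq\frac12$ and $2\abs{\omega_2'}<\omega_1'$. This gives
  the first inequality in~\eqref{eq:conf} and the bound
  $\abs{b_{ik}-b_{il}}\geq\epsilon\tau$. The second inequality holds
  because
  \[
    6\abs{a_{ik}-a_{il}}\leq12h<\epsilon\tau\ell\leq(\epsilon\tau)^2 .
  \]
  For $\xi\in X_{ik}$, we have $\abs{t_i(\xi)-(2l+1)\tau}\geq\tau+\ell$.
  Hence, by \eqref{eq:polar} and~\eqref{eq:bounds},
  \[
    q(\xi-\eta_{il})-q(\xi-\eta_{ik})\geq
    2r\epsilon\bigl(\gamma(\tau+\ell)-\gamma(\tau-\ell)\bigr)
    \geq\epsilon\tau\ell ,
  \]
  and the third inequality follows.

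  As $\tau\to0$, the functions $\chi(t_i/\tau)$ converge to $1$ in the
  weak-$*$ topology of $L^\infty(B_1)$, while $f_i(\cdot+e)\to f_i$
  uniformly. Thus the densities of $\mu^\tau$ are bounded and converge
  weak-$*$ to the density of $\mu$. The same is then true for their
  tensor squares. It remains to note that $\abs{p-p'}^{-s}$ is
  integrable on $R\times R$.
\end{proof}

We iterate the refinement. The initial configuration has one triple,
with $\eta=0$, $a=0$, a probability measure $\mu_0$, and the margin
$\rho_0=1/200$. Given the configuration of step $n-1$, with index set
$I_{n-1}$, density $f^{(n-1)}$, measure $\mu_{n-1}$, and margin
$\rho_{n-1}$, we put $\epsilon_n:=\rho_{n-1}/8$ and choose
$\kappa_n\leq\epsilon_n$ so that
\begin{equation}
  \label{eq:kappa}
  \abs{I_{n-1}}\cdot\max f^{(n-1)}\cdot\kappa_n/\epsilon_n\leq1/n .
\end{equation}
By Lemma~\ref{lem:refine}, we can choose $\tau_n\leq1/(100n)$ so that
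the refinement is a configuration whose measure $\mu_n$ is within
$\rho_{n-1}/4$ of $\mu_{n-1}$ in the Prokhorov metric and satisfies
\[
  \mathcal{E}_s(\mu_n)\leq\mathcal{E}_s(\mu_{n-1})+2^{-n},\qquad
  s=d-1-1/j,\quad j=1,\dots,n .
\]
Finally, we choose a margin $\rho_n\leq\min(\rho_{n-1}/4,\,h_n/n)$.

The measures $\mu_n$ converge weakly to a non-zero measure $\mu$, whose
Prokhorov distance to $\mu_n$ is less than $\rho_n$. Writing $A^r$ for
the closed $r$-neighborhood of a compact set $A$, we thus have
\begin{equation}
  \label{eq:prokh}
  \mu(A)\leq\mu_n(A^{\rho_n})+\rho_n .
\end{equation}
By lower semi-continuity, $\mathcal{E}_s(\mu)<\infty$ for all
$0<s<d-1$. Hence $\mu$ vanishes on Borel sets of dimension less than
$d-1$, see \cite[Chapter~8]{Mat}.

Let $X$ be the intersection of the decreasing compact sets
$\supp f^{(n)}$. At every step, a point $\xi\in X$ belongs to exactly
one support $X_i$. The corresponding $\eta_i$ and $a_i$ converge
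uniformly to continuous functions $\eta(\xi)=(b(\xi),c(\xi))$ and
$a(\xi)$ on $X$, and at step $n$ they are within $\rho_n$ of the
limits. Below, $\eta,a$ and $\eta',a'$ are the values of these
functions at $\xi$ and $\xi'$. If $(\eta,a)\neq(\eta',a')$, then $\xi$
and $\xi'$ lie in different supports at some step. By the definition of
a margin, we then have
\begin{equation}
  \label{eq:limit}
  \begin{gathered}
    2\abs{c-c'}<\abs{b-b'},\qquad 6\abs{a-a'}<\abs{b-b'}^2,\\
    6\abs{a-a'}<q(\xi-\eta')-q(\xi-\eta).
  \end{gathered}
\end{equation}
Adding the last inequality to the one with $\xi$ and $\xi'$
interchanged, we obtain
\begin{equation}
  \label{eq:flat}
  \abs{a-a'}\leq\abs{\xi-\xi'}\,\abs{\eta-\eta'},\qquad \xi,\xi'\in X.
\end{equation}
We define $\nu$ as the image of $\mu$ under $p\mapsto(a(\xi),p)$. It
has property~(a) and is supported on the compact set
\[
  K:=\{(a(\xi),p)\mid p\in R,\;\xi\in X\}.
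\]

\begin{Lemma}
  \label{lem:G}
  There is $G\in\mathcal{M}(S)$ with
  $\interior\dom\psi_G\neq\emptyset$ and $K\subset\Sigma_0(P_G)$. If
  $\sigma=-1$, then $G$ can be chosen maximal.
\end{Lemma}

\begin{proof}
  By~\eqref{eq:limit}, for $\abs{\beta},\abs{\beta'}\leq1$,
  \begin{equation}
    \label{eq:mono}
    2(a-a')(\beta-\beta')+\tfrac34(b-b')^2\geq0,\qquad
    q(\eta-\eta')\geq\tfrac34(b-b')^2,
  \end{equation}
  and
  \begin{equation}
    \label{eq:min}
    2(a-a')(\beta-\beta')+q(\xi-\eta')\geq q(\xi-\eta),
  \end{equation}
  with equality in~\eqref{eq:min} only if $(\eta',a')=(\eta,a)$. Hence
  the compact set
  \[
    G_0:=\{(a(\xi),\beta,\eta(\xi),0)\mid\xi\in X,\;\abs{\beta}\leq1\}
  \]
  is monotone, and the projection of $(a,\beta,\xi,z)\in K$ on $G_0$ is
  the isotropic segment
  $\{(a,\beta',\eta,0)\mid\abs{\beta'}\leq1\}$. If $\sigma=1$, we take
  $G:=G_0$.

  Let $\sigma=-1$. In $\R^3$ with the form $2\alpha\beta+\frac34b^2$,
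  the union of the sets
  \begin{gather*}
    \{(a(\xi),\beta,b(\xi))\mid \xi\in X,\;\abs{\beta}\leq1\},\\
    \{(\alpha,1,0)\mid\alpha\geq1\},\qquad
    \{(\alpha,-1,0)\mid\alpha\leq-1\}
  \end{gather*}
  is monotone by~\eqref{eq:mono}. Let $M$ be a maximal monotone set
  containing it. The two rays force $\abs{\beta}\leq1$ on $M$. By the
  extension theorem for Lipschitz functions, $M$ is a Lipschitz graph
  over the whole plane of $(\alpha+\beta,b)$. The function
  \[
    Z(t):=\min_{\xi\in X}\bigl(c(\xi)+\tfrac12\abs{t-b(\xi)}\bigr)
  \]
  is $\frac12$-Lipschitz, and $Z(b(\xi))=c(\xi)$ by~\eqref{eq:limit}.
  Therefore, the closed set
  \[
    G:=\{(\alpha,\beta,(t,Z(t)),z)\mid(\alpha,\beta,t)\in M,\;z_-=0\}
  \]
  is monotone and contains $G_0$. It is a graph over the whole space of
  $(\alpha+\beta,\xi_1,z_+)$, and $Q$ is negative definite in the
  remaining coordinates $(\alpha-\beta,\xi_2,z_-)$. Hence $G$ is
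  maximal.

  Let $x=(\alpha,\beta,\xi,z)$ with $\abs{\beta}\leq1$ and
  $\xi\in B_1$, and let $y=(\alpha',\beta',(t,Z(t)),z')\in G$. For some
  $\xi'\in X$ and $s\in\R$, we have $(t,Z(t))=\eta'+(s,\abs{s}/2)$. As
  $\xi_2-c'-2\abs{\xi_1-b'}\geq\frac12$,
  \[
    q\bigl(\xi-(t,Z(t))\bigr)\geq
    q(\xi-\eta')+\tfrac34s^2+\tfrac12\abs{s}.
  \]
  As $(a',\beta,b')\in M$, we also have
  $2(\alpha'-a')(\beta'-\beta)+\frac34s^2\geq0$. It follows that
  \[
    Q(x-y)\geq2(\alpha-a')(\beta-\beta')+q(\xi-\eta')
    +\tfrac12\abs{s}+\abs{z_+-z'_+}^2-\abs{z_-}^2 .
  \]
  The right side is bounded below uniformly in $y$, so $\dom\psi_G$ has
  non-empty interior.

  If $x\in K$, then~\eqref{eq:min} gives
  $Q(x-y)\geq q(\xi-\eta)-\abs{z_-}^2$. Equality requires $s=0$,
  $(\eta',a')=(\eta,a)$, $z'_+=z_+$, and
  $(\alpha'-a)(\beta'-\beta)=0$. If $\alpha'\neq a$, then
  $\beta'=\beta\in(-1,1)$, which contradicts the monotonicity of $M$
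  tested against the points $(a,\pm1,b)$. Hence $P_G(x)$ is the
  isotropic segment
  $\{(a,\beta',\eta,(z_+,0))\mid\abs{\beta'}\leq1\}$.
\end{proof}

The next lemma is the obstruction to steep steps. Subscripts of $\Phi$
denote partial derivatives.

\begin{Lemma}
  \label{lem:slab}
  Let $B$ be a ball in $\R^{d-1}$, $\theta\in\R^{d-1}$, and $\Phi$ be a
  difference of Lipschitz convex functions on $\R^{d-1}$ such that
  \begin{equation}
    \label{eq:eik}
    2\Phi_\beta\bigl(1-\ip{\theta}{\nabla\Phi}\bigr)
    +q(\Phi_\xi)+q'(\Phi_z)\leq0\quad\text{a.e.\ in } B .
  \end{equation}
  There is a constant $C$ with the following property. Let $a\in\R$,
  $h>0$,
  \[
    \Psi:=\max\bigl(-h/2,\,\min(h/2,\,\Phi+a)\bigr),
  \]
  and let $\Pi$ be a slab of width $\ell$ with unit normal vector
  $n=(0,N,0)$, where $q(N)\geq\frac12$. Then
  \[
    \int_{B\cap\Pi}\abs{\nabla\Psi}^2\,dp\leq Ch\ell .
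  \]
\end{Lemma}

\begin{proof}
  Write $\nabla\Phi=\lambda n+v$, where $\ip{v}{n}=0$. Since
  $\abs{\Phi_\beta}\leq\abs{v}$, inequality~\eqref{eq:eik} gives
  \[
    \tfrac12\lambda^2\leq-2\Phi_\beta
    +C\abs{v}\bigl(\abs{\lambda}+\abs{v}\bigr),
  \]
  and then $\abs{\nabla\Phi}^2\leq-8\Phi_\beta+C\abs{v}^2$. Let
  $u_1,\dots,u_{d-2}$ be an orthonormal basis of the directions
  parallel to $\Pi$, with $u_1$ along the $\beta$-axis. Almost
  everywhere, $\nabla\Psi$ equals either $\nabla\Phi$ or $0$. Hence
  \[
    \abs{\nabla\Psi}^2\leq-8\,\partial_{u_1}\Psi
    +C\sum_j\partial_{u_j}\Psi\,\partial_{u_j}\Phi
    \quad\text{a.e.\ in }B.
  \]
  Consider a segment parallel to $u_j$. The integral of
  $\partial_{u_j}\Psi$ over it is at most $h$ in absolute value. Along
  the segment, $\partial_{u_j}\Phi$ is a difference of two monotone
  functions bounded by a constant that depends only on $\Phi$. As
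  $\abs{\Psi}\leq h/2$, integration by parts bounds the integral of
  $\partial_{u_j}\Psi\,\partial_{u_j}\Phi$ by $Ch$. Finally, $B\cap\Pi$
  is convex, and its projection along $u_j$ has $(d-2)$-dimensional
  measure at most $C\ell$. The result follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
  Only~(b) is left to prove. Let $H$ be a positive or non-positive
  $c-c$ hypersurface, and suppose that $\nu(H)>0$. In the notation of
  Section~\ref{sec:normal}, $H$ is the zero set of
  $F:=s-g_1(u)+g_1'(u)$ in the cylinder $\{u\in U\}$.

  \emph{Step 1: the orientation of $H$.} By Theorem~\ref{th:convex},
  the non-regular points of $H$ form a set of dimension at most $d-2$,
  which is $\nu$-null. At a regular point $x\in H\cap K$, the function
  $F$ is strictly differentiable. Together with~\eqref{eq:flat} and the
  continuity of $\eta$, this gives
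  \[
    \ip{\nabla_pF(x)}{p'-p''}=o(\abs{p'-p''})
  \]
  as the points $(\alpha',p'),(\alpha'',p'')\in H\cap K$ tend to $x$.
  If $\nabla_pF(x)\neq0$, then the $p$-components of the nearby points
  of $H\cap K$ lie on a Lipschitz graph of dimension $d-2$, so $x$ has
  a $\nu$-null neighborhood in $H$. Hence there is a regular point of
  $H$ where $\nabla_pF=0$.

  At this point, the $S$-normal vector is isotropic. Thus $H$ is not
  positive, and so it is non-positive. Moreover, as $\partial_sF=1$,
  the $s$-axis is transversal to $\{\alpha=0\}$; let $(1,\theta)$ be
  its direction. After multiplying $F$ by a constant, we have
  \[
    F(\alpha,p)=\alpha+\Phi(p-\alpha\theta),\qquad
    H=\{F=0\}\cap\{p-\alpha\theta\in V\},
  \]
  where $V$ is open and $\Phi$ is a difference of Lipschitz convex
  functions. The non-positivity of $H$ gives~\eqref{eq:eik} in $V$. We
  choose an open ball $B\subset V$ and a compact set $A\subset R$ such
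  that $\mu(A)>0$ and
  \[
    \xi\in X,\quad F(a(\xi),p)=0,\quad p-a(\xi)\theta\in B,
    \qquad p\in A.
  \]

  \emph{Step 2: $H$ seldom passes on both sides of a step.} Consider
  the $n$th refinement. We omit the subscript $n$ of
  $\epsilon,\kappa,\tau,\ell,h,e$ and identify $e$ with
  $(0,e,0)\in\R^{d-1}$. Let $\lambda_n$ be the measure with density
  $\sum_ig_i(\xi)$ on $R$, so that
  \begin{equation}
    \label{eq:split}
    \mu_n(D)=\lambda_n(D)+\lambda_n(D-e)
  \end{equation}
  for Borel sets $D$. Put $A_n:=A^{\rho_n}$. We claim that
  \begin{equation}
    \label{eq:claim}
    \lambda_n\bigl(A_n\cap(A_n-e)\bigr)\to0,\qquad n\to\infty .
  \end{equation}

  Fix $i\in I_{n-1}$ and an integer $k$. Let $E$ be the set of
  $p\in R\cap A_n\cap(A_n-e)$ such that $\xi\in\supp g_i$
  and~\eqref{eq:wall} holds with this $k$. For $p\in E$, we have
  $\xi\in X_{i,k-1}$ and $\xi+e\in X_{ik}$. Take $p'\in A$ with
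  $\abs{p-p'}\leq\rho_n$. Since $\rho_n$ is a margin,
  $\xi'\in X_{i,k-1}$, and then $\abs{a(\xi')-a_{i,k-1}}\leq\rho_n$.
  The same reasoning applies to $p+e$. As $F$ is Lipschitz and
  $\rho_n\leq h/n$, we obtain, for large $n$,
  \[
    \abs{F(a_{i,k-1},p)}\leq h/2,\qquad \abs{F(a_{ik},p+e)}\leq h/2 .
  \]
  Put $\bar p:=p-a_{i,k-1}\theta$ and $\bar e:=e-2(-1)^kh\theta$, and
  let $\Psi$ be the function from Lemma~\ref{lem:slab} with $a=a_i$.
  Since $a_{i,k-1}=a_i-(-1)^kh$ and $a_{ik}=a_i+(-1)^kh$, these two
  inequalities give
  \[
    \Psi(\bar p)=(-1)^kh/2,\qquad \Psi(\bar p+\bar e)=-(-1)^kh/2 .
  \]

  As $h/\ell\to0$, we have $\abs{\bar e}\leq7\ell$ for large $n$. The
  segments $[\bar p,\bar p+\bar e]$, $p\in E$, then lie in $B$.
  By~\eqref{eq:wall}, they also lie in a slab $\Pi$ of width $C\ell$
  with unit normal vector $(0,N,0)$, where $N$ is orthogonal to
  $\omega(2k\tau)$. Here and below, $C$ does not depend on $n$, $i$,
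  and $k$. Since $\abs{2k\tau}\leq\frac15$, we have $q(N)\geq\frac12$.
  Lemma~\ref{lem:slab} yields
  \[
    h^2\abs{E}=\int_E\abs{\Psi(\bar p+\bar e)-\Psi(\bar p)}^2dp
    \leq\abs{\bar e}^2\int_{B\cap\Pi}\abs{\nabla\Psi}^2dp
    \leq Ch\ell^3 .
  \]
  For each $i$, at most $1/\tau$ values of $k$ occur, and the density
  of $\lambda_n$ does not exceed $2\max f^{(n-1)}/\kappa$. Recalling
  that $\ell=\kappa\tau$ and $\ell^2/h=20\kappa/\epsilon$, we deduce
  from~\eqref{eq:kappa} that
  \[
    \lambda_n\bigl(A_n\cap(A_n-e)\bigr)\leq
    C\,\abs{I_{n-1}}\,\max f^{(n-1)}\,\frac{\ell^3}{\kappa\tau h}
    \leq\frac{20\,C}{n}.
  \]
  This proves~\eqref{eq:claim}.

  \emph{Step 3: the contradiction.} Let $D_n:=A_n\cup(A_n-e)$.
  By~\eqref{eq:split},
  \begin{gather*}
    \mu_n(A_n)=\lambda_n(D_n)+\lambda_n\bigl(A_n\cap(A_n-e)\bigr),\\
    2\lambda_n(D_n)\leq\mu_n\bigl(D_n\cup(D_n+e)\bigr)
    \leq\mu_n\bigl(A^{\rho_n+6\ell_n}\bigr).
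  \end{gather*}
  Using \eqref{eq:prokh}, \eqref{eq:claim}, the weak convergence of
  $\mu_n$, and the compactness of $A$, we obtain
  \[
    \mu(A)\leq\tfrac12\limsup_{n\to\infty}
    \mu_n\bigl(A^{\rho_n+6\ell_n}\bigr)\leq\tfrac12\mu(A).
  \]
  This contradicts $\mu(A)>0$.
\end{proof}

\end{document}
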